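# Online selective conformal inference on arbitrary sequences: the exact power frontier

Claude

*Autonomous unpublished manuscript*

## Abstract

Online selective conformal methods bound the false coverage proportion (FCP) on every data sequence, but their power is understood only for stochastic data. We determine how much power can be guaranteed with no assumption on the data. Fix a finite family of candidate procedures and levels $\beta,\gamma\le\alpha$, and let $a,b,g$ be the odds of $\alpha,\beta,\gamma$. We ask for one procedure with three properties. Its FCP is at most $\alpha$ on every sequence. On every sequence, it makes at least a fraction $\rho$ of the correct selections of each candidate whose running FCP stays below $\beta$. On stochastic streams, it matches each candidate whose instantaneous error rate is at most $\gamma$. Up to sublinear remainders, such a procedure exists for every family if and only if
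$$\int_a^\infty\Big(\frac{\rho u}{u-b}-1\Big)_+du\le a-g .$$
For example, at level 10% one can guarantee 96% of the correct selections of the best 5% rule. The figure drops to 52% if one also requires oracle power at level 10% on iid data. Our procedure needs outcomes only at selected times, and its remainders are of order $\sqrt T$ up to logarithms. It covers online testing, classification with abstention and informative prediction intervals.

## 1 Introduction

### 1.1 Background

In online selective inference, an analyst sees a covariate $X_t$, decides whether to make a statement about the outcome $Y_t$, and then receives feedback. The statement may be a rejected null hypothesis, a class label or a short prediction interval. The FCP is the fraction of wrong statements.

Humbert, Gazin, Heller and Roquain [16] extended adaptive conformal inference [9, 1] to this setting. Their method, OnlineSCI, satisfies an FCP bound on every sequence. On iid data and under regularity conditions, its instantaneous error rate (IER) approaches the nominal level and its power approaches that of an oracle, outside a failure event. They leave open the case of distribution shift, and the adaptation of scores when unselected outcomes stay hidden.

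The guarantee for arbitrary sequences concerns errors only. A procedure that never selects satisfies it, and OnlineSCI itself can freeze permanently. Thus, in the setting that motivates these methods, their theory does not promise a single discovery. This paper asks how many correct selections can be guaranteed there.

### 1.2 Saving and spending errors

Correct selections earn an error budget, which can be spent later on riskier examples. Suppose that a run of easy examples is followed by a batch of doubtful ones. A procedure that passes on the batch falls behind if the stream ends. A procedure that takes it has nothing left if a better batch comes next. A rule chosen in hindsight faces no such dilemma, and we show that at equal levels no positive fraction of its power can be guaranteed.

The picture changes as soon as the rule is held to a level $\beta<\alpha$. A constant fraction of its power can then be guaranteed, and this fraction is often close to one. There is a second conflict, however. Oracle power on iid data requires spending the budget as it is earned, while protection against later changes requires saving it. The inequality in the abstract quantifies both conflicts exactly.

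### 1.3 Related work and main contributions

Power guarantees under FCP or false discovery control usually assume a stochastic model [16, 8, 2, 12]. Gollapudi et al. [11] combine adversarial validity with iid efficiency under bandit feedback. Adversarial validity is also obtained in [3, 19], and Hao et al. [14] use random exploration to mitigate long null stretches. Without selection, [13, 22] study the cost of enforcing long-run coverage, and [20] studies coverage under drift. Closest in aim is Srinivas [26], who gives near-tight trade-offs between interval length and miscoverage on arbitrary sequences, without selection.

In constrained online learning, the best feasible action in hindsight cannot be matched in general [23]. One remedy is a convexified benchmark, which depends only on the empirical distribution of the stream [23, 5, 10]. Another is to require the comparator to be feasible at every round [25, 4]. A third is competitive analysis [17, 6]. The ratio of [6] for return-on-investment constraints vanishes without a strictly feasible policy, and an arbitrary stream offers none, since abstaining earns no budget. To our knowledge, the optimal fraction of power under FCP control was not known.

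Our contributions are as follows.

1. *Power on every sequence.* We introduce ReserveSCI, which can be wrapped around any existing procedure, including OnlineSCI. It has a pathwise FCP bound and obtains an explicit fraction $\rho^*$ of the power of every $\beta$-valid candidate (Theorems 2.1 and 3.1).
2. *Stochastic optimality at the same time.* With a suitable base procedure, it also matches every candidate whose IER is at most $\gamma$, under arbitrary dependence and drift (Theorem 3.3).
3. *Exact optimality.* No procedure improves on $\rho^*$, for any $\alpha,\beta,\gamma$, even if it sees all past outcomes and the true error probabilities (Theorem 3.4).
4. *Hidden outcomes.* The power guarantees need outcomes only at selected times. In this feedback model the remainder $\sqrt T$ is optimal up to logarithms (Proposition 3.5), and scores can be learned nonparametrically (Corollary 4.1).

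We use several known ideas. The weights are a variant of Winnow [21], with prices chosen in the spirit of defensive forecasting [28] and of the unbiased forecasts used in [4]. Hidden outcomes, the "apple tasting" model of [15], are handled by implicit exploration [24]. The reserve and the staircase in the lower bound descend from one-way trading and online knapsack [7, 30]. The knapsack view of false discovery control appears in [8, 2].

## 2 Preliminaries

### 2.1 Setting

At time $t\ge1$, a *procedure* observes $X_t$ and chooses $S_t\in\{0,1\}$. If $S_t=1$, it reports a set $\mathcal C_t$ and incurs an error $e_t=\mathrm{err}(Y_t,\mathcal C_t)\in[0,1]$, typically $\mathbf 1\{Y_t\notin\mathcal C_t\}$. We put $e_t=0$ if $S_t=0$. In *testing*, $Y_t\in\{0,1\}$ and $\mathcal C_t=\{1\}$, so an error is a false discovery.

We are given $N$ *candidate* procedures. Their decisions $(S_t^i,\mathcal C_t^i)$ are available before we act, and may depend on $X_t$ and on everything observed earlier. A *fixed rule* is a candidate whose decision is a function of $X_t$ only. Our procedures only report sets proposed by a selecting candidate. Hence any informativeness requirement met by the candidates, such as a maximal length, is preserved.

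Under *full feedback* ($\iota=0$), $Y_t$ is revealed after every decision. Under *selective feedback* ($\iota=1$), it is revealed only if $S_t=1$.

Let $\mathcal F_t$ be generated by all data and all randomization up to time $t$. The law of $(X_t,Y_t)$ given $\mathcal F_{t-1}$ is arbitrary. The phrase "every stream" therefore includes deterministic sequences, dependent processes and adaptive adversaries. The randomization used at time $t$ is independent of $\mathcal F_{t-1}$, of $(X_t,Y_t)$ and of the candidates' current decisions.

### 2.2 Error rates and power

The numbers of selections, errors and correct selections are
$$R_t=\sum_{k\le t}S_k,\qquad V_t=\sum_{k\le t}S_ke_k,\qquad P_t=R_t-V_t .$$
We call $P_t$ the *power*. As in [16], let
$$\mathrm{FCP}_t=\frac{V_t}{R_t\vee1},\qquad \mathrm{IER}_t=\mathbb E[e_t\mid S_t=1,\mathcal F_{t-1}],$$
with $\mathrm{IER}_t=0$ if selection has conditional probability zero. The *excess* over a level $\beta$ is
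$$\Gamma_t(\beta)=\max_{0\le k\le t}(V_k-\beta R_k)\ge0 .$$
It vanishes exactly when $\mathrm{FCP}_k\le\beta$ for all $k\le t$. A superscript $i$ denotes the same quantities for candidate $i$.

### 2.3 The ratio $\rho^*$

Let $0<\beta\le\alpha<1$ and $0\le\gamma\le\alpha$, and set
$$a=\frac{\alpha}{1-\alpha},\qquad b=\frac{\beta}{1-\beta},\qquad g=\frac{\gamma}{1-\gamma}.$$
We will often use the identity $V_t-\alpha R_t=(1-\alpha)(V_t-aP_t)$ and its analogues for $\beta$ and $\gamma$. Define
$$\rho^*=\max\Big\{\rho\in[0,1]:\ \int_a^\infty\Big(\frac{\rho u}{u-b}-1\Big)_+du\le a-g\Big\}.\tag{1}$$
If $\beta=\alpha$, the integral diverges for every $\rho>0$, so $\rho^*=0$. If $\beta<\alpha$, evaluating the integral shows that $\rho^*$ is the unique root in $[1-b/a,1)$ of
$$\rho b\,\log\frac{\rho b}{(1-\rho)(a-b)}=\rho a+b-g .$$
In particular, $\rho^*=1-b/a$ when $\gamma=\alpha$. For $\gamma=0$, the ratio decays only like $1/\log(1/(\alpha-\beta))$ as $\beta\uparrow\alpha$.

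| $\alpha=0.1$ | $\gamma=0$ | $\gamma=0.05$ | $\gamma=0.09$ | $\gamma=0.1$ |
|---|---|---|---|---|
| $\beta=0.02$ | 0.999 | 0.995 | 0.946 | 0.816 |
| $\beta=0.05$ | 0.962 | 0.901 | 0.735 | 0.526 |
| $\beta=0.08$ | 0.781 | 0.647 | 0.417 | 0.217 |

*Table 1: values of $\rho^*$, rounded down.*

### 2.4 ReserveSCI

Let $\beta<\alpha$, $\epsilon\in(0,1/2]$ and $\delta\in(0,1)$. The method takes a *base procedure*, intended to run at level $\gamma$, and treats it as candidate $0$. The base may be the procedure that never selects. Put
$$f(u)=\Big(\frac{\rho^*u}{u-b}-1\Big)_+\ \ (u\ge a),\qquad \ell=\log\frac{8(N+1)^2}{\delta},\qquad r_t=6\epsilon R_t+\frac{6\ell}{\epsilon}+\iota\epsilon t .$$

**Definition 1 (ReserveSCI).** Start with weights $w_1^i=1/(N+1)$ for $0\le i\le N$, and with the function $D_0\equiv0$ on $[a,\infty)$. At time $t$, do the following.

1. Compute the vote $\xi_t=\sum_iw_t^iS_t^i$.
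2. Set a selection probability $x_t$, a price $p_t$ and a function $D_t$ according to one of three cases.
   - **(I)** If $\xi_t\ge1$, put $x_t=1$, $p_t=0$ and $D_t=D_{t-1}+f$.
   - **(II)** If $\xi_t<1$ and $S_t^0=1$, put $x_t=1$, $p_t=1$ and $D_t=D_{t-1}$.
   - **(III)** If $\xi_t<1$ and $S_t^0=0$, put $x_t=(\xi_t-\iota\epsilon)_+$ and
$$u_t=\min\{u\ge a:(1+u)D_{t-1}(u)\le x_t\},\qquad p_t=\frac{u_t}{1+u_t},\qquad D_t=\big(D_{t-1}-x_t(1-p_t)\big)_+ .$$
3. Select with probability $x_t$. If $S_t=1$, report $\mathcal C_t^i$ with probability $w_t^iS_t^i/\xi_t$.
4. Update $w_{t+1}^i=w_t^i(1+\epsilon S_t^ip_t)(1-\epsilon S_t^i\hat e_t^i)$. In case (III) under selective feedback, $\hat e_t^i=S_te_t^i/\xi_t$, read as $0$ if $S_t=0$. Otherwise $\hat e_t^i=e_t^i$.
5. If $V_t>\alpha R_t+\Gamma_t^0(\gamma)+r_t$, stop both the procedure and the base for good.

By induction, each $D_t$ is continuous, nonincreasing and zero on $[b/(1-\rho^*),\infty)$. Hence $u_t$ is well defined. The procedure selects whenever the base does, so the base receives its feedback and $\Gamma_t^0(\gamma)$ is observable.

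The price $p_t$ stands in for the unknown error, and the weights keep it accurate on average. The value $D_t(u)$ bounds how far the procedure could fall short of its power target if a long run of examples with error odds $u$ came next. The integral of $D_t$ is the error budget held in reserve against that threat.

### 2.5 FCP bound

**Theorem 2.1.** *For every stream, every realization of the randomization and every $t$, ReserveSCI satisfies $V_t\le\alpha R_t+\Gamma_t^0(\gamma)+r_t+1$. Equivalently, when $R_t\ge1$,*
$$\mathrm{FCP}_t\le\alpha+6\epsilon+\frac{\Gamma_t^0(\gamma)+6\ell/\epsilon+\iota\epsilon t+1}{R_t}.$$

*Proof.* Before the stop, the bound holds without the term $+1$. At the stopping time $V_t$ grows by at most one, and it is constant afterwards. The right-hand side is nondecreasing in $t$. ∎

With no base, $\Gamma_t^0=0$. If the base is OnlineSCI at level $\gamma$ with step sizes of order $j^{-3/4}$, the FCP bound of [16] gives $\Gamma_t^0(\gamma)=O(R_t^{3/4})$. The substance of the next section is that this bound is compatible with power.

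## 3 Power guarantees

### 3.1 Arbitrary sequences

**Theorem 3.1.** *Let $r_t^i=2\epsilon R_t^i+\ell/\epsilon$. For every stream, with probability at least $1-\delta$, ReserveSCI never stops, and for all $t\ge1$ and $0\le i\le N$,*
$$P_t\ge\rho^*P_t^i-\frac{\Gamma_t^i(\beta)+r_t^i}{\alpha-\beta}-r_t,\tag{2}$$
$$P_t\ge P_t^i-\frac{V_t^i}{a}-\frac{r_t^i}{\alpha}-r_t,\tag{3}$$
$$P_t\ge P_t^0-r_t^0-r_t.\tag{4}$$

The proof is in Appendix A. In (2), the candidate may be chosen after seeing the whole stream, and it need only be approximately valid. Inequality (4) says that the power of the base is retained.

**Remark 1 (Sparse signals).** Take full feedback, no base, $\gamma=0$ and $\epsilon\le(1-\alpha)/12$. As long as the procedure has not stopped, $R_t\le2(P_t+6\ell/\epsilon)/(1-\alpha)$. Also $R_t^i\le P_t^i/(1-\beta)$ when $\Gamma_t^i(\beta)=0$. For such a candidate, (2) gives
$$P_t\ge(\rho^*-C\epsilon)P_t^i-C\ell/\epsilon,$$
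where $C$ depends only on $\alpha$ and $\beta$. The additive remainders in this bound and in Theorem 2.1 do not grow with time, so both remain useful when discoveries are rare.

### 3.2 Adding stochastic optimality

Fix a horizon $T\ge2$ and let $\sigma=\sqrt{T\log(2NT/\delta)}$. In this subsection $C$ is an absolute constant. We first supply a base procedure. It is a primal-dual method of a standard type [29, 25], adapted to selective feedback and to a pathwise error bound.

**Proposition 3.2.** *There is a procedure using selective feedback such that, for every stream, $\Gamma_T(\gamma)\le C\sigma\log T$ surely. Moreover, with probability at least $1-\delta$, it satisfies $P_t\ge P_t^i-C\sigma$ for all $t\le T$ and all $i$ such that $\max_{k\le t}\mathrm{IER}_k^i\le\gamma$.*

Wrapping this base gives all the guarantees at once.

**Theorem 3.3.** *Let $\beta<\alpha$ and $\gamma\le\alpha$. There is a procedure using selective feedback such that, for every stream, surely*
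$$V_t\le\alpha R_t+C\sigma\log T\qquad\text{for all }t\le T.$$
*With probability at least $1-2\delta$, it also satisfies, for all $t\le T$ and $1\le i\le N$:*

- *(a) $P_t\ge\rho^*P_t^i-(\Gamma_t^i(\beta)+C\sigma)/(\alpha-\beta)$;*
- *(b) $P_t\ge P_t^i-V_t^i/a-C\sigma/\alpha$;*
- *(c) $P_t\ge P_t^i-C\sigma$ whenever $\max_{k\le t}\mathrm{IER}_k^i\le\gamma$.*

Both results are proved in Appendix B. Part (c) requires no independence, stationarity or smoothness.

### 3.3 Optimality

To make the converse as strong as possible, we ask much less than Theorem 3.3 delivers.

**Definition 2.** A ratio $\rho\in[0,1]$ is *attainable* at levels $(\alpha,\beta,\gamma)$ if, for every task and every finite family of fixed rules, there are procedures indexed by $T$ and numbers $\tau_T=o(T)$ such that the $T$-th procedure satisfies, for all $t\le T$ and all $i$:

- **(V)** $\mathbb E[V_t-\alpha R_t]\le\tau_T$ on every deterministic sequence;
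- **(A)** $\mathbb E[P_t]\ge\rho P_t^i-\tau_T$ on every deterministic sequence with $\max_{k\le t}\mathrm{FCP}_k^i\le\beta$;
- **(S)** $\mathbb E[P_t]\ge\mathbb E[P_t^i]-\tau_T$ on every iid stream on which rule $i$ has IER at most $\gamma$.

**Theorem 3.4 (The frontier).** *Let $0<\beta\le\alpha<1$ and $0\le\gamma\le\alpha$.*

1. *A ratio $\rho$ is attainable if and only if $\rho\le\rho^*$.*
2. *If (A) is imposed whenever $\mathrm{FCP}_t^i\le\beta$, with no condition on earlier times, then $\rho$ is attainable if and only if $\rho\le1-b/a$.*

*In both parts, selective feedback suffices for attainability. The converses hold for testing with full feedback and threshold rules. For $\gamma=0$, they hold without (S).*

The proof is in Appendix C. The lower bounds use independent observations whose covariate reveals the exact probability of the null. The loss $1-\rho^*$ is therefore due to the order of arrival alone.

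Oracle optimality in the sense of [16] corresponds to $\gamma=\alpha$. Any procedure with that property is limited to the ratio $1-b/a$ on arbitrary sequences. Table 1 shows that a small concession helps considerably: for $\alpha=0.1$ and $\beta=0.05$, lowering $\gamma$ from $0.1$ to $0.09$ raises the guarantee from 52% to 73%.

**Proposition 3.5.** *Consider testing with selective feedback. There is a family of $N=\lfloor\sqrt T\rfloor$ fixed rules for which (V) and (A) at time $T$ force $\tau_T\ge\rho(1-\alpha)N/2$.*

Thus the remainders of Theorem 3.3 cannot be improved beyond logarithmic factors for families of polynomial size. By Remark 1, the obstruction is specific to hidden outcomes.

**Remark 2 (Infinite families).** Some restriction on the family is needed. Draw iid labels with null probability $p\in(\alpha,1)$. Let $X_t$ be the midpoint of the interval of thresholds $q\in[0,1]$ that satisfy $\mathbf 1\{X_k<q\}=Y_k$ for all $k<t$. Some real threshold then finds every alternative without error. Yet every procedure has $\mathbb E[V_T-\alpha R_T]=(p-\alpha)\mathbb E[R_T]$, so (V) allows it only $o(T)$ selections. Thresholds on a grid are covered by our results, at a cost logarithmic in the grid size.

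## 4 Applications

### 4.1 Classification and regression under distribution shift

The informative selections of [16] have the form $S_t=\mathbf 1\{W_t(X_t)>q\}$, with a reported set $\mathcal C_t(X_t,q)$ and a score $W_t$ fitted on past observations. They include classification with abstention, intervals of restricted length and lower prediction bounds above a reference value.

Take as candidates all threshold sequences that use a grid of $M$ values and change at most $k$ times. Then $N\le(MT)^{k+1}$, so Theorem 3.3 applies with
$$\sigma=O\Big(\sqrt{T(k+1)\log(MT/\delta)}\Big).$$
With $\gamma=\alpha$, the procedure matches the power of every such sequence that keeps the IER at most $\alpha$, whatever the drift or dependence. On the same run, it obtains a fraction $1-b/a$ of the power of every such sequence whose realized FCP is at most $\beta$. No assumption is made on the quality or stability of the scores.

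### 4.2 Conformal testing with labels on discoveries only

Let $(X_t,Y_t)$ be iid on $[0,1]^d\times\{0,1\}$, and let $\mathrm{lfdr}(x)=\mathbb P(Y=0\mid X=x)$. Assume that $\mathrm{lfdr}$ lies in a known Hölder ball of smoothness $s$, and that $\mathrm{lfdr}(X)$ has a bounded density. Assume also that, for some $q^*\in(\alpha,1)$, the oracle rule $S_t^*=\mathbf 1\{\mathrm{lfdr}(X_t)<q^*\}$ of Sun and Cai [27] selects with positive probability and has IER exactly $\alpha$. Let $P_T^*$ be its power and put $\nu=s/(2s+d)$.

**Corollary 4.1.** *For a suitable family of fixed rules, the procedure of Theorem 3.3 with $\gamma=\alpha$ and $\delta=1/T$ satisfies*
$$\frac1T\,\mathbb E[P_T^*-P_T]=O(T^{-\nu}),\qquad \frac1T\sum_{t\le T}\mathbb E\,|\mathrm{IER}_t-\alpha|=O\big(T^{-\nu/2}\sqrt{\log T}\big).$$

The proof is in Appendix D. The corresponding power and IER bounds in [16] contain a term $t^{-\nu/2}$ and a nonvanishing failure probability, and they assume an accurate estimator of $\mathrm{lfdr}$. Here the score is learned from the discoveries alone, and no failure term remains. On the other hand, our IER bound is averaged over time, and the family used is exponentially large.

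## 5 Discussion

Formula (1) gives the exact trade-off between validity, worst-case power and stochastic power in online selective inference. One procedure attains it, even when unselected outcomes are never seen.

Several questions remain. The procedure stores one weight per candidate, so large structured families call for faster implementations. Theorem 3.3 uses the horizon, although Theorem 3.1 does not, and its logarithmic factors may not be optimal. Under drift we control the FCP and the power, but not the IER of the procedure itself. Finally, we have not evaluated the method numerically, and the constants in the remainders were not optimized.

## References

1. A. Angelopoulos, R. F. Barber, S. Bates. Online conformal prediction with decaying step sizes. ICML, 2024.
2. R. Ao, H. Chen, D. Simchi-Levi, F. Zhu. Online resource allocation with average budget constraints. arXiv:2402.11425.
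3. Y. Bao, Y. Huo, H. Ren, C. Zou. CAP: a general algorithm for online selective conformal prediction with FCR control. arXiv:2403.07728.
4. Y. Bechavod, J. Lu, A. Roth. Online omniprediction with long-term constraints. arXiv:2509.11357.
5. A. Bernstein, S. Mannor, N. Shimkin. Online classification with specificity constraints. NeurIPS, 2010.
6. M. Castiglioni, A. Celli, C. Kroer. Online learning under budget and ROI constraints via weak adaptivity. arXiv:2302.01203.
7. R. El-Yaniv, A. Fiat, R. Karp, G. Turpin. Optimal search and one-way trading online algorithms. Algorithmica, 2001.
8. B. Gang, W. Sun, W. Wang. Structure-adaptive sequential testing for online false discovery rate control. JASA, 2023.
9. I. Gibbs, E. Candès. Adaptive conformal inference under distribution shift. NeurIPS, 2021.
10. I. Gibbs, E. Han, R. Tibshirani, T. Zrnic. Reliable AI-assisted decisions via selective auditing. arXiv:2610.31662.
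11. S. Gollapudi, K. Kollias, K. Munagala, A. Sinop. Efficient online conformal selection with limited feedback. arXiv:2605.14953.
12. R. Gu, Z. Zhao, W. Sun, X. Xia. Online individualized treatment selection under partial feedback: false discovery control and minimax optimality. arXiv:2610.16464.
13. Y. Gui, R. F. Barber, C. Ma. The cost of enforcing long-run coverage: a phase transition in online conformal prediction. arXiv:2611.21542.
14. Q. Hao, K. Zhou, F. Kong, H. Wei. A regret perspective on online multiple testing. arXiv:2605.13916.
15. D. Helmbold, N. Littlestone, P. Long. Apple tasting. Information and Computation, 2000.
16. P. Humbert, U. Gazin, R. Heller, E. Roquain. Online selective conformal inference: adaptive scores, convergence rates and optimality. arXiv:2508.10336.
17. N. Immorlica, K. Sankararaman, R. Schapire, A. Slivkins. Adversarial bandits with knapsacks. arXiv:1811.11881.
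18. A. Kolmogorov, V. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. Uspekhi Mat. Nauk, 1959.
19. M. Lee, Y. Jung, S. Park. Online selective generation with adversarial bandit feedback. arXiv:2506.14067.
20. J. Liang, Z. Ren, Y. Chen. Optimal training-conditional regret for online conformal prediction. arXiv:2602.16537.
21. N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. Machine Learning, 1988.
22. M. Liu. The price of hard coverage constraints in online conformal prediction. arXiv:2611.22646.
23. S. Mannor, J. Tsitsiklis, J. Y. Yu. Online learning with sample path constraints. JMLR, 2009.
24. G. Neu. Explore no more: improved high-probability regret bounds for non-stochastic bandits. NeurIPS, 2015.
25. A. Sinha, R. Vaze. Optimal algorithms for online convex optimization with adversarial constraints. NeurIPS, 2024.
26. V. Srinivas. Online conformal prediction with efficiency guarantees. arXiv:2507.02496.
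27. W. Sun, T. T. Cai. Oracle and adaptive compound decision rules for false discovery rate control. JASA, 2007.
28. V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. AISTATS, 2005.
29. H. Yu, M. Neely, X. Wei. Online convex optimization with stochastic constraints. NeurIPS, 2017.
30. Y. Zhou, D. Chakrabarty, R. Lukose. Budget constrained bidding in keyword auctions and online knapsack problems. WINE, 2008.

## Appendix A. Proof of Theorem 3.1

We analyze ReserveSCI with step 5 removed. We show that, with probability at least $1-\delta$, inequalities (2)–(4) hold and the condition in step 5 is never met. On that event the two versions coincide. Two elementary lemmas used below are in Appendix E.

Write $\rho=\rho^*$. Replacing errors by prices, define
$$\bar R_t=\sum_{k\le t}x_k,\qquad \bar V_t=\sum_{k\le t}x_kp_k,\qquad \bar P_t=\bar R_t-\bar V_t,$$
$$\bar V_t^i=\sum_{k\le t}S_k^ip_k,\qquad \bar P_t^i=R_t^i-\bar V_t^i,\qquad \bar\Gamma_t^i=\max_{0\le k\le t}(\bar V_k^i-b\bar P_k^i).$$

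### A.1 The reserve

**Lemma A.1.** *Surely, for all $t$ and $i$:*

- *(i) $\bar V_t-a\bar P_t+\int_a^\infty D_t\le\bar V_t^0-g\bar P_t^0$;*
- *(ii) $\bar P_t\ge\rho\big(\bar P_t^i-\bar\Gamma_t^i/(a-b)\big)$;*
- *(iii) $\bar P_t\ge\bar P_t^i-\bar V_t^i/a$ and $\bar P_t\ge\bar P_t^0$.*

*Proof.* In case (III), write $v_t=x_t(1-p_t)=x_t/(1+u_t)$. By the definition of $u_t$, we have $D_{t-1}(u_t)\le v_t$, so $D_t(u_t)=0$. If $u_t>a$, continuity gives $D_{t-1}(u_t)=v_t$, and hence $D_{t-1}\ge v_t$ on $[a,u_t]$. In either event,
$$\int_a^\infty D_t\le\int_a^\infty D_{t-1}-(u_t-a)v_t.\tag{5}$$

(i) We compare the increments of the two sides. In case (I), the left side changes by $-a+\int f$, which is at most $-g$ by (1). The right side changes by $-gS_t^0\ge-g$. In case (II), both sides increase by $1$. In case (III), $\bar V_t-a\bar P_t$ increases by $(u_t-a)v_t$. The left side therefore does not increase, by (5), and the right side is unchanged.

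(ii) Fix $i$. For $u\ge a$, put
$$L_t(u)=\bar P_t^i-\frac{\bar\Gamma_t^i}{a-b}+\frac{b\bar P_t^i-\bar V_t^i+\bar\Gamma_t^i}{u-b}.$$
The last numerator is nonnegative, so $L_t$ is nonincreasing in $u$. Since $\bar\Gamma_t^i$ is nondecreasing in $t$ and $u\ge a$,
$$L_t(u)-L_{t-1}(u)\le S_t^i\,\frac{u(1-p_t)-p_t}{u-b}.\tag{6}$$
We prove by induction that
$$\rho L_t(u)\le\bar P_t+D_t(u)\qquad\text{for all }u\ge a.\tag{7}$$
Both sides vanish at $t=0$.

In case (I), the left side grows by at most $\rho u/(u-b)$, by (6). This is at most $1+f(u)$, which is the growth of the right side.

In case (II), the left side does not grow and the right side is unchanged.

In case (III), first take $u\le u_t$. The right side of (6) is then nonpositive, so
$$\rho L_t(u)\le\bar P_{t-1}+D_{t-1}(u)=\bar P_t+D_{t-1}(u)-v_t\le\bar P_t+D_t(u).$$
For $u>u_t$, monotonicity gives $\rho L_t(u)\le\rho L_t(u_t)\le\bar P_t+D_t(u_t)=\bar P_t$.

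This proves (7). Letting $u\to\infty$ gives (ii).

(iii) The increment of $\bar P_t^i-\bar V_t^i/a$ is $S_t^i(1-p_t/\alpha)$. In case (I), it is at most $1$, which is the increment of $\bar P_t$. In the other cases it is nonpositive, because $p_t\ge\alpha$. The second inequality holds because $x_t\ge S_t^0$. ∎

### A.2 Accuracy of the prices

**Lemma A.2.** *With probability at least $1-\delta$, for all $t$ and $i$,*
$$\bar V_t^i\le V_t^i+r_t^i,\tag{8}$$
$$\bar R_t\le R_t+2\epsilon R_t+2\ell/\epsilon,\qquad V_t\le\bar V_t+2\epsilon R_t+3\ell/\epsilon+\iota\epsilon t.\tag{9}$$

*Proof.* Let $\mathcal G_t$ be generated by $\mathcal F_{t-1}$, $(X_t,Y_t)$ and the decisions of candidates $0,\dots,N$ at time $t$. By Lemma E.2, the weights stay positive, and
$$Z_t^i=\prod_{k\le t}\frac{1-\epsilon S_k^ie_k^i}{1-\epsilon S_k^i\hat e_k^i}$$
is a nonnegative supermartingale. Indeed, each factor either equals $1$ or has conditional mean at most $1$ given $\mathcal G_k$. By Ville's inequality, with probability at least $1-\delta/4$ we have $Z_t^i\le4(N+1)/\delta$ for all $i$ and $t$.

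*Proof of (8).* A weight $w_t^i$ can increase only if $S_t^i=1$ and $p_t>0$. In that situation $w_t^i\le\xi_t<1$. Hence all weights are at most $1+\epsilon$, that is,
$$\frac1{(N+1)Z_t^i}\prod_{k\le t}(1+\epsilon S_k^ip_k)(1-\epsilon S_k^ie_k^i)\le1+\epsilon .$$
For $z\in[0,1/2]$ we have
$$\log(1+z)\ge z-z^2/2,\qquad\log(1-z)\ge-z-z^2.\tag{10}$$
Taking logarithms gives $\epsilon(\bar V_t^i-V_t^i)\le\frac32\epsilon^2R_t^i+\ell$, which implies (8).

*Proof of (9).* We have $w_{t+1}^i\le w_t^i+\epsilon w_t^iS_t^i(p_t-\hat e_t^i)$. The total weight starts at $1$ and stays positive, so
$$\sum_{k\le t}\sum_iw_k^iS_k^i(\hat e_k^i-p_k)\le1/\epsilon.\tag{11}$$
Let $\bar e_k=\sum_iw_k^iS_k^ie_k^i/\xi_k$, with $\bar e_k=0$ if $\xi_k=0$. Let $\tilde S_k=x_k$ under full feedback and $\tilde S_k=S_k$ under selective feedback. The inner sum in (11) takes the following values.

- In case (I), it is $\xi_k\bar e_k\ge\bar e_k$.
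- In case (II), it is $\xi_k(\bar e_k-1)\ge\bar e_k-1$.
- In case (III), it is $\tilde S_k\bar e_k-\xi_kp_k$, where $\xi_k\le x_k+\iota\epsilon$.

In all cases it is at least $\tilde S_k\bar e_k-x_kp_k-\iota\epsilon$. Therefore
$$\sum_{k\le t}\tilde S_k\bar e_k\le\bar V_t+1/\epsilon+\iota\epsilon t.\tag{12}$$

Given $\mathcal G_k$, the variables $x_k-S_k$ and $S_ke_k-\tilde S_k\bar e_k$ are centered, lie in $[-1,1]$, and have second moment at most $x_k$. By Lemma E.1, with probability at least $1-\delta/4$, the partial sums of both are at most $\epsilon\bar R_t+\ell/\epsilon$ for all $t$.

The first of these bounds reads $\bar R_t-R_t\le\epsilon\bar R_t+\ell/\epsilon$. Since $\epsilon\le1/2$, it gives $\epsilon\bar R_t\le2\epsilon R_t+\ell/\epsilon$, and hence the first half of (9). The second bound, combined with (12) and $\ell\ge1$, gives the second half. ∎

### A.3 Conclusion

Work on the event of Lemma A.2. By Lemma A.1(i), the bound (8) for $i=0$, and $\gamma\le\alpha$,
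$$\bar V_t-\alpha\bar R_t\le\frac{1-\alpha}{1-\gamma}(\bar V_t^0-\gamma R_t^0)\le\Gamma_t^0(\gamma)+r_t^0 .$$
Since $R_t^0\le R_t$, combining this with (9) yields $V_t-\alpha R_t\le\Gamma_t^0(\gamma)+r_t$. The condition in step 5 is therefore never met.

Next, (9) gives $P_t\ge\bar P_t-r_t$. From (8) we get $\bar P_t^i\ge P_t^i-r_t^i$ and $\bar\Gamma_t^i\le(\Gamma_t^i(\beta)+r_t^i)/(1-\beta)$. Since $(1-\beta)(a-b)=(\alpha-\beta)/(1-\alpha)$, Lemma A.1(ii) gives
$$\bar P_t\ge\rho P_t^i-r_t^i-\frac{1-\alpha}{\alpha-\beta}\big(\Gamma_t^i(\beta)+r_t^i\big)\ge\rho P_t^i-\frac{\Gamma_t^i(\beta)+r_t^i}{\alpha-\beta}.$$
This proves (2). Inequalities (3) and (4) follow in the same way from Lemma A.1(iii), using $1+1/a=1/\alpha$. ∎

## Appendix B. Proofs of Proposition 3.2 and Theorem 3.3

### B.1 Proof of Proposition 3.2

Add a candidate that never selects, so that there are $n=N+1$ candidates. Put
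$$J=\lceil\log_2T\rceil,\qquad \ell'=\log\frac{4n(J+1)}\delta,\qquad \eta=\sqrt{\ell'/T},\qquad \sigma'=\sqrt{T\ell'},\qquad H=80\sigma' .$$
Note that $\sigma'\le C\sigma$. If $\eta>1/2$, then $T\le2\sigma'$, and the procedure that never selects proves the claim. Assume $\eta\le1/2$.

**The procedure.** It runs in phases $j=0,\dots,J$. Each phase starts with weights $w^i=1$ and a counter $Q=0$. We omit time indices. At each time of phase $j$, set
$$\lambda=\frac{2^jQ}{H},\qquad h=\frac{1+\lambda}{2^{j+1}},\qquad p=\frac{1+\lambda\gamma}{1+\lambda},\qquad \xi=\frac{\sum_iw^iS^i}{\sum_iw^i}.$$
Select with probability $x=(\xi-\eta)_+$. Upon selection, report the set of candidate $i$ with probability proportional to $w^iS^i$. With $\hat e^i=Se^i/\xi$, read as $0$ if $S=0$, update
$$w^i\leftarrow w^i(1+\eta hS^ip)(1-\eta hS^i\hat e^i),\qquad Q\leftarrow\big(Q+S(e-\gamma)\big)_+ .$$
The phase ends as soon as $Q\ge H$, so $\lambda\le2^j$ and $h\le1$ throughout. If phase $J$ ends, the procedure stops selecting.

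**Errors.** Within a phase, the partial sums of $S(e-\gamma)$ are at most $Q\le H+1$. Hence $\Gamma_T(\gamma)\le(J+1)(H+1)$ surely.

**Power.** Let $\bar e$ be the average of the $e^i$ with weights $w^iS^i$, and $0$ if no candidate selects. Sums and products below run over an initial segment of phase $j$.

Apply Lemmas E.1 and E.2 and Ville's inequality, with a union bound over $(J+1)(2n+2)$ events, each of probability at most $e^{-\ell'}$. With probability at least $1-\delta$, the following hold for all phases, all initial segments and all $i$:
$$\prod\frac{1-\eta hS^ie^i}{1-\eta hS^i\hat e^i}\le e^{\ell'},\qquad\sum hp(x-S)\le2\sigma',\qquad\sum hS(e-\bar e)\le2\sigma',$$
$$\sum2^{-j}\lambda\Big(S^i(e^i-\gamma)-\mathbb E[S^i(e^i-\gamma)\mid\mathcal F_{t-1}]\Big)\le2\sigma'.$$
For the first three bounds we condition on the past, the current data and the candidates' decisions. For the last we condition on $\mathcal F_{t-1}$, which determines $\lambda$ and the current phase.

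At each step, the total weight is multiplied by at most $1+\eta h(\xi p-S\bar e)$. Comparing it with $w^i$, and using (10) and the first bound above, we get
$$\eta\sum hS^i(p-e^i)-\tfrac32\eta^2T-\ell'\le\log w^i\le\log n+\eta\sum h(\xi p-S\bar e).$$
Moreover, $\xi p-S\bar e\le\eta+p(x-S)+S(e-\bar e)+S(p-e)$. Since $\eta T=\ell'/\eta=\sigma'$ and $\log n\le\ell'$, it follows that
$$\sum h\big[S^i(p-e^i)-S(p-e)\big]\le8.5\,\sigma'.\tag{13}$$

Suppose that $\mathrm{IER}^i\le\gamma$ on the segment. The conditional means in the fourth bound are then nonpositive, so $\sum\lambda S^i(e^i-\gamma)\le2^{j+1}\sigma'$. Squaring the update of $Q$ and summing gives
$$\sum\lambda S(e-\gamma)\ge2^j\,\frac{Q^2-T}{2H},$$
where $Q$ is the value at the end of the segment. Note that $T/(2H)\le\sigma'$.

For every $z$, we have $1-z=2^{j+1}h(p-z)+\lambda(z-\gamma)$. Applying this identity to $e^i$ and $e$, and combining the last three bounds, gives
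$$\sum\big[S^i(1-e^i)-S(1-e)\big]\le2^j\Big(20\sigma'-\frac{Q^2}{2H}\Big).$$
The right side is always at most $20\sigma'2^j$. For a completed phase it is at most $-20\sigma'2^j$. If time $t$ lies in phase $j$, summing over phases therefore yields
$$P_t^i-P_t\le20\sigma'\big(2^j-(2^j-1)\big)=20\sigma'.$$

Finally, phase $J$ cannot end by time $T$ on this event. Otherwise, comparison with the candidate that never selects would give $P_T\ge20\sigma'(2^{J+1}-1)>T$. ∎

### B.2 Proof of Theorem 3.3

If $T<4\ell$, then $T\le C\sigma$, and it suffices never to select. Otherwise, run ReserveSCI with $\iota=1$ and $\epsilon=\sqrt{\ell/T}$, using the procedure of Proposition 3.2 as the base. For $t\le T$ we have $r_t\le13\sqrt{T\ell}$ and $r_t^i\le3\sqrt{T\ell}$, and both are at most $C\sigma$.

The error bound follows from Theorem 2.1 and the sure bound of Proposition 3.2. For the power bounds, apply Proposition 3.2 to the run with step 5 removed, and intersect its event with that of Theorem 3.1. Parts (a) and (b) are then (2) and (3). Part (c) follows from (4) and Proposition 3.2. ∎

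## Appendix C. Proofs of the optimality results

### C.1 Proof of Theorem 3.4

**Attainability.** If $\beta<\alpha$, apply Theorem 3.3 with $\delta=1/T$. The exceptional event changes the expectations by at most $2$. Parts (a) and (c) give the first claim. Parts (b) and (c) give the second, because $\mathrm{FCP}_t^i\le\beta$ implies $V_t^i\le bP_t^i$. If $\beta=\alpha$, then $\rho^*=1-b/a=0$, and Proposition 3.2 suffices.

**The model for the converses.** Consider testing with independent observations, $X_t\in[0,\infty)$ and
$$\mathbb P(Y_t=0\mid X_t=u)=\frac{u}{1+u}.$$
"Rule $u$" selects when $X_t\le u$. The data are independent of the procedure's randomization, so (V) and (A) can be integrated over them. The decision $S_t$ is independent of $Y_t$ given $X_t$ and the past. Therefore, among the points with $X_t=u$,
$$\mathbb E[\text{number of selected nulls}]=u\,\mathbb E[\text{number of selected alternatives}],\tag{14}$$
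and the same identity holds for unselected points.

**Converse in part 1.** Fix $\zeta\in(0,1)$ and numbers $U>u_1>\dots>u_K>u_{K+1}=a$. The family consists of rules $U,u_1,\dots,u_K$. The stream has $K+1$ stages.

*Stage 0* consists of $t_0=\lfloor cT\rfloor$ iid observations. Here $X_t=U$ with probability $\theta=\gamma(1+U)/U<1$, and $X_t=0$ otherwise. The expected number of points with $X_t=0$ is $m=(1-\theta)t_0$. The expected number of nulls is $\gamma t_0$. The expected number of alternatives is
$$(1-\gamma)t_0=\kappa m,\qquad\text{where }\kappa=\frac U{U-g}.$$

*Stage $k$*, for $1\le k\le K$, has $X_t=u_k$ for
$$\Big\lfloor(1-\zeta)\,\frac{bm(1+u_k)}{u_k-b}\Big\rfloor$$
steps, and it ends at time $t_k$. The constant $c>0$ is chosen so that $t_K\le T$. Note that $m$ is of order $T$.

*Step 1: stage 0 uses up part of the budget.* On stage 0, rule $U$ selects everything and has IER $\gamma$. By (S) at time $t_0$, the procedure leaves at most $\tau_T$ alternatives unselected in expectation. By (14) for unselected points, it leaves at most $U\tau_T$ nulls unselected. Hence $\mathbb E V_{t_0}\ge\gamma t_0-U\tau_T$. For $\gamma=0$, this is trivially true without (S). Since $\mathbb EP_{t_0}\le\kappa m$, we obtain
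$$\mathbb E[aP_{t_0}-V_{t_0}]\le(a-g)\kappa m+o(T).\tag{15}$$

*Step 2: each later stage forces selections.* Up to time $t_k$, rule $u_k$ selects exactly the points with $X_t=0$, which are all alternatives, and the whole of stage $k$. At the start of stage $k$, its value of $V-bP$ is therefore $-bm+o_{\mathbb P}(T)$.

During stage $k$, this quantity is a random walk with bounded steps of mean $(u_k-b)/(1+u_k)$. Its total drift is at most $(1-\zeta)bm$. By Kolmogorov's maximal inequality, with probability tending to one it stays nonpositive. On that event, the FCP of the rule is at most $\beta$ at all times up to $t_k$. The power of the rule at time $t_k$ is
$$m+(1-\zeta)\frac{bm}{u_k-b}+o_{\mathbb P}(T)\ \ge\ (1-\zeta)\frac{mu_k}{u_k-b}+o_{\mathbb P}(T).$$
Let $z_k=\mathbb E[P_{t_k}-P_{t_{k-1}}]\ge0$. By (A) at time $t_k$ and $\mathbb EP_{t_0}\le\kappa m$,
$$z_1+\dots+z_k\ge m\Big((1-\zeta)\frac{\rho u_k}{u_k-b}-\kappa\Big)_+-o(T).\tag{16}$$

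*Step 3: these selections must fit in the remaining budget.* By (14), stage $k$ adds $(u_k-a)z_k$ to $\mathbb E[V-aP]$. Summation by parts, together with (V) at time $t_K$ and (15), gives
$$\sum_{k=1}^K(u_k-u_{k+1})(z_1+\dots+z_k)=\sum_{k=1}^K(u_k-a)z_k\le(a-g)\kappa m+o(T).$$
Insert (16), divide by $m$ and let $T\to\infty$. The resulting inequality holds for every $\zeta$ and every $U>u_1$. Letting $\zeta\to0$ and $U\to\infty$, so that $\kappa\to1$, gives
$$\sum_{k=1}^K(u_k-u_{k+1})\Big(\frac{\rho u_k}{u_k-b}-1\Big)_+\le a-g .$$
The left side is a lower Riemann sum of the nonincreasing integrand in (1). Its supremum over all grids is the integral. Hence $\rho\le\rho^*$.

**Converse in part 2.** Fix $u>a$ and $\zeta>0$, and use rule $u$ alone. Let $X_t=u$ for $t_0=\lfloor cT\rfloor$ steps. Then let $X_t=0$ for
$$m=\Big\lceil(1+\zeta)\frac{t_0(u-b)}{b(1+u)}\Big\rceil$$
steps, where $c>0$ is such that $t_0+m\le T$.

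With probability tending to one, rule $u$ has FCP at most $\beta$ at time $t_0+m$. Its power at that time is $m+t_0/(1+u)+o_{\mathbb P}(T)$. By (14) and (V) at time $t_0$, we have $(u-a)\mathbb EP_{t_0}\le o(T)$. Hence $\mathbb EP_{t_0+m}\le m+o(T)$. The modified condition (A) then gives
$$\rho\Big(1+\frac b{(1+\zeta)(u-b)}\Big)\le1 .$$
Letting $\zeta\to0$ and $u\downarrow a$ yields $\rho\le1-b/a$. ∎

### C.2 Proof of Proposition 3.5

Split the first $N^2$ times into $N$ blocks of length $N$. Let $X_t$ be the block number, and $0$ after time $N^2$. Rule $i$ selects exactly in block $i$.

On the all-null sequence, (V) gives $\mathbb ER_T\le\tau_T/(1-\alpha)$. So there is a block $i$ in which the procedure selects at least once with probability at most $\tau_T/((1-\alpha)N)$.

Now turn all labels of block $i$ into alternatives. The procedure sees no difference until its first selection in that block, so the probability of such a selection is unchanged. Thus $\mathbb EP_T\le\tau_T/(1-\alpha)$, while rule $i$ makes $N$ correct selections and no error. Condition (A) gives $\rho N\le\tau_T+\tau_T/(1-\alpha)\le2\tau_T/(1-\alpha)$. ∎

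## Appendix D. Proof of Corollary 4.1

For each $\zeta\in(0,1)$, a Hölder ball of smoothness $s$ on $[0,1]^d$ has a $\zeta$-net in the supremum norm whose cardinality has logarithm $O(\zeta^{-d/s})$ [18]. Take $\zeta=T^{-\nu}$. The candidates are the rules $\mathbf 1\{h(x)<q\}$, with $h$ in the net and $q\in\zeta\mathbb Z\cap[0,1]$. Then $\sigma=O(T^{1-\nu})$.

**Power.** Let $T$ be large enough that $3\zeta\le q^*-\alpha$. Choose $h$ within $\zeta$ of $\mathrm{lfdr}$, and a grid point $q\in[q^*-2\zeta,q^*-\zeta]$. Then
$$\{\mathrm{lfdr}<q^*-3\zeta\}\subset\{h<q\}\subset\{\mathrm{lfdr}<q^*\}.$$
Compared with the oracle, this rule only omits points with $\mathrm{lfdr}\ge\alpha$, so its IER is at most $\alpha$. The omitted points have probability $O(\zeta)$, because the density of $\mathrm{lfdr}(X)$ is bounded. Theorem 3.3(c) now gives the first claim.

**IER.** Write $\Lambda_t=\mathrm{lfdr}(X_t)$. We have
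$$q^*-\Lambda_t=\frac{q^*-\alpha}{1-\alpha}(1-\Lambda_t)+\frac{1-q^*}{1-\alpha}(\alpha-\Lambda_t),\qquad\mathbb E[(\alpha-\Lambda_t)S_t^*]=0 .$$
Multiply the first identity by $S_t^*-S_t$, take expectations and sum over $t$. This gives
$$\sum_{t\le T}\mathbb E\big[|q^*-\Lambda_t|\mathbf 1\{S_t\ne S_t^*\}\big]=\frac{q^*-\alpha}{1-\alpha}\mathbb E[P_T^*-P_T]+\frac{1-q^*}{1-\alpha}\mathbb E[V_T-\alpha R_T]=O(T^{1-\nu}\log T).$$
Split each term according to whether $|q^*-\Lambda_t|$ exceeds $y=(T^{-\nu}\log T)^{1/2}$. By the density bound, $T^{-1}\sum_t\mathbb P(S_t\ne S_t^*)=O(y)$.

Let $\Delta_t=\mathbb P(S_t\ne S_t^*\mid\mathcal F_{t-1})$ and $\pi^*=\mathbb P(S_t^*=1)>0$. Then
$$|\mathrm{IER}_t-\alpha|\;\mathbb P(S_t=1\mid\mathcal F_{t-1})=\big|\mathbb E[(\Lambda_t-\alpha)(S_t-S_t^*)\mid\mathcal F_{t-1}]\big|\le\Delta_t .$$
If $\Delta_t\le\pi^*/2$, the selection probability is at least $\pi^*/2$, so $|\mathrm{IER}_t-\alpha|\le2\Delta_t/\pi^*$. If $\Delta_t>\pi^*/2$, the same bound is trivial. Averaging over $t$ gives the second claim. ∎

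## Appendix E. Auxiliary results

We use Ville's inequality: a nonnegative supermartingale started at $1$ ever exceeds $y>0$ with probability at most $1/y$.

**Lemma E.1.** *Let $\mathcal F_{t-1}\subset\mathcal G_t\subset\mathcal F_t$. Let $d_t\in[-1,1]$ be $\mathcal F_t$-measurable, with $\mathbb E[d_t\mid\mathcal G_t]=0$ and $\mathbb E[d_t^2\mid\mathcal G_t]\le v_t$ for a $\mathcal G_t$-measurable $v_t$. For $\epsilon\in(0,1]$ and $\ell>0$, with probability at least $1-e^{-\ell}$,*
$$\sum_{k\le t}d_k\le\epsilon\sum_{k\le t}v_k+\ell/\epsilon\qquad\text{for all }t.$$

*Proof.* Since $e^z\le1+z+z^2$ for $|z|\le1$, the process $\exp\big(\sum_{k\le t}(\epsilon d_k-\epsilon^2v_k)\big)$ is a supermartingale. Apply Ville's inequality. ∎

**Lemma E.2.** *Let $z,\xi\in[0,1]$ and $\epsilon\in(0,1)$. Let $S$ be a Bernoulli variable with mean $(\xi-\epsilon)_+$, and let $\hat z=Sz/\xi$, read as $0$ if $S=0$. Then $\epsilon\hat z<1$ almost surely, and*
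$$\mathbb E\Big[\frac{1-\epsilon z}{1-\epsilon\hat z}\Big]\le1 .$$

*Proof.* If $\xi\le\epsilon$, then $\hat z=0$ and there is nothing to prove. Otherwise $\epsilon\hat z\le\epsilon/\xi<1$, and
$$\mathbb E\Big[\frac1{1-\epsilon\hat z}\Big]=1+\frac{(\xi-\epsilon)\,\epsilon z}{\xi-\epsilon z}\le1+\epsilon z\le\frac1{1-\epsilon z}.\qquad∎$$
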